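\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.\space}\ignorespaces}{\hfill$\Box$\par\smallskip}
\newenvironment{remark}{\noindent{\sc Remark:\space}\ignorespaces}{\par\smallskip}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Cache Analysis of Distribution Sorting\\ without Random Start Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the expected number of cache misses in the permute phase of distribution sorting, for $n$ independent keys with an arbitrary distribution on $k\le BC$ classes, in a direct-mapped cache with $C$ blocks of size $B$. The analysis of Rahman and Raman assumes that the classes start at independent random positions, which is false for the algorithm. We prove that the in-place algorithm itself incurs $n\rho+O(B\min\{k,C\}\min\{BC,\sqrt n\})$ misses, with an explicit rate $\rho$. The error is thus $O(B^2C\min\{k,C\})$ for all $n$, and we show that this is optimal. We also give upper and lower bounds on $\rho$ that match to within an absolute constant factor for every distribution. The error bound extends to set-associative caches and, with one random offset, to out-of-place permutation.
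\end{abstract}

\section{Introduction}

Distribution sorting splits $n$ keys into $k$ ordered classes and then sorts each class separately~\cite{Knuth}. A pass consists of a \emph{count} phase, which finds the class sizes, and a \emph{permute} phase, which moves the keys. The permute phase advances $k$ pointers in an order dictated by the keys, and these pointers evict each other's blocks from the cache~\cite{LL,RR00}. A larger $k$ saves passes but causes more evictions. To choose $k$, one needs the number of misses as a function of the key distribution.

Rahman and Raman~\cite{RR07} studied this question for a direct-mapped cache with $C$ blocks of size $B$. They replaced the algorithm by a process in which each pointer starts at an independent uniform position. Their Theorems 1--3 give a series for the miss rate of this process, a closed-form upper bound, and a lower bound that requires every class to have probability at least $1/C$. They point out that the assumption on start positions is false, since the real start positions are prefix sums of the class sizes. They also note that it cannot be enforced by padding when the permutation is in place.

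Our main result, Theorem~\ref{thm:main}, removes this assumption. For every $n$, every distribution and every placement of the arrays, the expected number of misses of the in-place permute is
\[
n\rho+O\bigl(B\min\{k,C\}\min\{BC,\sqrt n\}\bigr),
\]
where $\rho$ is the miss rate of the process. The resulting bound of $O(B^2C\min\{k,C\})$ on the error, valid for all $n$, cannot be improved (Corollary~\ref{cor:tight}). For uniform keys the process is accurate once $n\gg(BC)^2$, and below this threshold it can be badly wrong. For example, with $k=C/B$ and $n=C^2$ it predicts $O(n/B)$ misses, while the algorithm incurs $\Omega(n)$. We show that such input lengths are rare (Theorem~\ref{thm:average}).

We also sharpen the analysis of the process. We express $\rho$ exactly by one-dimensional integrals, and we prove for all distributions that $\rho=\Theta(1/B+\bar r)$. Here $\bar r$ is the mean of $\min\{1,\mathit{rank}/C\}$, where \emph{rank} is the position of a random key's class in decreasing order of probability.

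In other previous work, Ladner, Fix and LaMarca~\cite{LFL} analysed the count phase, and~\cite{RR00} gave an approximate and experimental study of the permute phase for uniform keys, including its start positions. Mehlhorn and Sanders~\cite{MS} gave bounds for adversarial accesses to $k$ sequences in set-associative caches. Sen, Chatterjee and Dumir~\cite{SCD} gave a lower bound for uniform random accesses. Both of these papers assume or enforce random positions for the sequences. Our setting, and the method of looking between consecutive accesses to a pointer, come from~\cite{RR07}. We also use the Poisson embedding familiar from the move-to-front rule~\cite{FGT,FH}, the classical comparison of that rule with the best static order~\cite{Rivest}, Lindeberg's replacement method, and a martingale argument of Garsia~\cite{Garsia}.

\section{Cache preliminaries}

Memory is divided into blocks of $B\ge2$ locations. The cache has $C$ blocks, and we write $M=BC$. Location $x$ is mapped to cache block $\lfloor x/B\rfloor\bmod C$. An access is a \emph{hit} if the last access mapped to the same cache block was to the same memory block, and is a \emph{miss} otherwise. The cache is initially empty. A read followed at once by a write to the same location counts as one access. Implied constants are absolute, except in Theorem~\ref{thm:assoc}.

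\section{Distribution sorting}

The $n$ keys are held in an array {\tt DATA}. Each has class $j\in\{1,\dots,k\}$ with probability $p_j$, independently of the others. After the count phase, {\tt COUNT[$j$]} is the number of keys in classes below $j$. It serves as the \emph{pointer} of class $j$.

As in~\cite{RR07}, we take $2\le k\le M$ and let {\tt COUNT} start at a block boundary. Different arrays occupy different memory blocks. Their addresses are otherwise arbitrary and fixed.

\subsection{Permute phase}

\subsubsection{Out-of-place permute}
The keys are read from left to right. A key of class $x$ is written to {\tt DEST[COUNT[$x$]]}, and {\tt COUNT[$x$]} is incremented.

\subsubsection{In-place permute}
We use the algorithm of~\cite[Figure 2]{RR07}. The \emph{leader} is the last location of the highest class that is not yet complete. The algorithm picks up the key at the leader. It then repeatedly finds the class $x$ of the key in hand, exchanges that key with {\tt DATA[COUNT[$x$]]}, and increments {\tt COUNT[$x$]}. When the leader has been filled, its class is complete, and the algorithm scans down the classes for the next leader. We write $X(n)$ for its expected number of misses.

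\section{Cache analysis}

We first analyse the processes of~\cite{RR07}, and then bound their distance from the algorithms.

\subsection{Processes}

A \emph{round} of class $x$ accesses the counter {\tt COUNT[$x$]}, then accesses the location given by pointer $x$, and advances that pointer.

\emph{Process ``in-place''} performs $n$ rounds whose classes are independent with distribution $p$. The pointers run through disjoint sets of memory blocks. Their start positions are uniform modulo $M$, and independent of each other and of the classes.

In \emph{Process ``out-of-place''}, each round begins with an extra access to the next location of a source array. This array also starts at an independent uniform position.

\subsection{Preliminaries}

Let $K_\sigma$ be the set of classes whose counters are mapped to cache block $\sigma$, and let $P_\sigma$ be its probability. Since $k\le M$, these counters lie in one memory block, which we call a \emph{count block}. A \emph{stream} is a pointer or a count block. It serves a set $T$ of classes, of total probability $P$. We ignore streams with $P=0$.

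A \emph{gap} of a stream is a sequence of classes $\omega=(x_0,\dots,x_{m+1})$, $m\ge0$, with $x_0,x_{m+1}\in T$ and with its \emph{interior} $x_1,\dots,x_m$ outside $T$. It describes the rounds from one access to the stream up to the next. We call $m$ its length and $w(\omega)=\prod_{r=0}^{m+1}p_{x_r}$ its weight. Let $\mu_j$ be the number of times $j$ occurs in the interior, and let $\nu$ be one more than the number of distinct interior classes.

In $n$ rounds, $\omega$ is expected to occur $w(\omega)(n-m-1)_+$ times. The gaps of length $m$ of one stream have total weight $P^2(1-P)^m$. Summing over all streams gives
\begin{equation}\label{eq:kac}
\sum_\omega w(\omega)(m+1)\le 2k .
\end{equation}

The \emph{anchor} of a gap is the pointer access of round $0$. The \emph{home} of a pointer gap is the cache block of its anchor. The home of a count gap is the cache block of its count block. If pointers do not share memory blocks, the stream's access in round $m+1$ is a hit exactly when both of the following hold.
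\begin{itemize}
\item[(C1)] For a pointer gap: the anchor is not the last location of its memory block, and no counter of rounds $1,\dots,m+1$ is mapped to the home. For a count gap: the anchor is not mapped to the home.
\item[(C2)] No pointer access of rounds $1,\dots,m$ is mapped to the home.
\end{itemize}

A run of $x$ consecutive locations with a uniform start avoids a given cache block with probability $f(x)$, where $f(0)=1$ and $f(x)=(1-(x+B-1)/M)_+$ for $x\ge1$. In Process ``in-place'', the probability of (C1) and (C2) is therefore
\[
\pi(\omega)=\pi_0(\omega)\prod_j f(\mu_j).
\]
Here $\pi_0=1-1/C$ for a count gap. For a pointer gap, $\pi_0$ is $1-1/B$ times the fraction of cache blocks $\sigma$ for which $K_\sigma$ contains none of $x_1,\dots,x_{m+1}$. We define the \emph{miss rate}
\[
\rho=2-\sum_\omega w(\omega)\pi(\omega).
\]

\begin{proposition}\label{prop:delete}
Deleting one access lowers the number of misses by $0$, $1$ or $2$.
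\end{proposition}
\begin{proof}
The misses in a cache block correspond to the maximal runs of equal memory blocks among the accesses mapped to it.
\end{proof}

Let $\psi(x)=\min\{x^{-1/2},x^{-2}\}$. This function is decreasing, has $\int_0^\infty\psi=3$, and satisfies $\psi(x/t)\le t^2\psi(x)$ for $t\ge1$.

\begin{proposition}\label{prop:mix}
Let $Y\sim\Bin(R,\theta)$ with $0<\theta<1$, and let $I$ be a set of residues modulo $Q$. With $x=(R+1)\min\{\theta,1-\theta\}/Q^2$,
\[
\Bigl|\Pr[Y\bmod Q\in I]-\frac{|I|}{Q}\Bigr|\le\frac{2|I|}{Q}\,\psi(x).
\]
\end{proposition}
\begin{proof}
For $1\le h\le Q/2$, the Fourier coefficients of $Y\bmod Q$ at $\pm h$ have modulus
\[
\bigl(1-4\theta(1-\theta)\sin^2(\pi h/Q)\bigr)^{R/2}\le\sqrt e\,e^{-4h^2x}.
\]
Comparison with an integral, and the bound $e^{-y}\le2/y^2$, give $\sum_{h\ge1}e^{-4h^2x}\le\psi(x)/2$. Fourier inversion completes the proof.
\end{proof}

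\subsection{Cache analysis of in-place permutation}

\subsubsection{Average case analysis}
Put $\phi(y)=e^{-y}\sum_{x\ge0}f(x)y^x/x!$ and, for a set $T$ of classes,
\[
G(T)=\int_0^\infty\prod_{j\in T}e^{-p_jt}\prod_{j\notin T}\phi(p_jt)\,dt .
\]

\begin{theorem}\label{thm:exact}
The expected number of misses in $n$ rounds of Process ``in-place'' lies between $n\rho$ and $n\rho+2k$, and
\[
\rho=2-\frac{C-1}{C}\sum_\sigma P_\sigma^2\,G(K_\sigma)-\frac{B-1}{BC}\sum_\sigma\sum_{i\notin K_\sigma}p_i^2\,G(K_\sigma\cup\{i\}).
\]
\end{theorem}
\begin{proof}
The expected number of misses is $2n-\sum_\omega w(\omega)(n-m-1)_+\pi(\omega)$, so the first claim follows from~\eqref{eq:kac}. The sum of $\prod_jp_j^{\mu_j}f(\mu_j)$ over all interiors that avoid $T$ is
\[
\sum_{(\mu_j)_{j\notin T}}m!\prod_{j\notin T}\frac{p_j^{\mu_j}f(\mu_j)}{\mu_j!},\qquad m=\sum_j\mu_j .
\]
Substituting $m!=\int_0^\infty e^{-t}t^m\,dt$ turns this into $G(T)$. For count gaps take $T=K_\sigma$. For gaps of pointer $i$, expand $\pi_0$ as a sum over $\sigma$ and take $T=K_\sigma\cup\{i\}$.
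\end{proof}

\begin{remark}
The series in~\cite[Theorem 1]{RR07} leaves out the counter access of round $m+1$ in a pointer gap, and the anchor in a count gap. For $p_1=1$ it gives $1/B$, whereas $\rho=1/B+(2B-1)/M$. This $O(1/C)$ difference matters here because our error terms stay bounded as $n$ grows.
\end{remark}

\subsubsection{Upper and lower bounds}
Let $p_{(1)}\ge\dots\ge p_{(k)}$ be the probabilities in decreasing order, and put
\[
\bar r=\sum_ip_{(i)}\min\{1,i/C\}.
\]

\begin{theorem}\label{thm:rank}
For every distribution,
\[
\frac1B+\Bigl(1-\frac1B\Bigr)\Bigl(1-\frac1e\Bigr)\bar r\ \le\ \rho\ \le\ \frac4B+6\bar r .
\]
\end{theorem}
\begin{proof}
Consider a doubly infinite sequence of rounds. A fixed round ends one pointer gap and one count gap, each distributed according to $w$. The rate $\rho$ is the sum of the two means of $1-\pi$.

\paragraph{Upper bound.}
Let $\lambda(\omega)=\min\{1,\nu/C+m/M\}$, and let $\bar\lambda$ be its mean over pointer gaps. The interior of the count gap is contained in that of the pointer gap, so the mean over count gaps is at most $\bar\lambda$. A union bound gives $1-\pi\le1/B+2\lambda$ for pointer gaps and $1-\pi\le\lambda$ for count gaps. Thus
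\begin{equation}\label{eq:lambda}
\rho\le1/B+3\bar\lambda .
\end{equation}
Given that the pointer has rank $i$, we have $\E m\le1/p_{(i)}$ and
\[
\E\nu=1+\sum_{j\ne i}\frac{p_{(j)}}{p_{(i)}+p_{(j)}}\le i+\sum_{j>i}\frac{p_{(j)}}{p_{(i)}} .
\]
Use these bounds for $i\le C$, and $\lambda\le1$ for $i>C$. This gives
\begin{equation}\label{eq:lambdabar}
\bar\lambda\le\bar r+\frac1C\sum_jp_{(j)}\min\{j-1,C\}+\frac CM\le2\bar r+\frac1B .
\end{equation}

\paragraph{Lower bound.}
A pointer gap has $\pi\le(1-1/B)(1-1/C)^\nu$. List the classes in order of their most recent occurrence. Then $\nu$ is the position of the current class, and the list is independent of that class. Hence $\Pr[\nu\le t]\le p_{(1)}+\dots+p_{(t)}$. Now use $1-(1-1/C)^t\ge(1-1/e)\min\{1,t/C\}$.
\end{proof}

Thus $\rho=O(1/B)$ if and only if $\bar r=O(1/B)$.

\subsubsection{Uniformly random data}

\begin{corollary}
If $p_1=\dots=p_k=1/k$ and $\gamma=1-\frac Ck\bigl(1-(1-1/C)^k\bigr)$, then
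\[
0\le\rho-\frac1B-\frac{B-1}{B}\gamma\le\frac{3\lceil k/B\rceil}{C}.
\]
\end{corollary}
\begin{proof}
For pointer gaps, $\nu$ is uniform on $\{1,\dots,k\}$, so $\E(1-1/C)^{\nu-1}=1-\gamma$. We have $0\le(1-1/C)^{\nu-1}-\prod_jf(\mu_j)\le m/M$ and $\E m<k$. The counters raise the miss probability by at most $\lceil k/B\rceil/C$. Count gaps have $1-\pi\le(m+1)/C$, and so contribute at most $\lceil k/B\rceil/C$.
\end{proof}

\begin{remark}
For $k=\alpha C$ and $B,C\to\infty$, the rate tends to $1-(1-e^{-\alpha})/\alpha$ for every fixed $\alpha>0$. The bounds of~\cite{RR07} are about $\alpha/2-\alpha^2/6$ and $\alpha/2$, for $\alpha\le1$.
\end{remark}

\subsection{Cache analysis of out-of-place permutation}

Every gap now contains $m+1$ source accesses, so its hit probability is multiplied by $f(m+1)$. One counter access and one pointer access separate two source accesses. The argument of Theorem~\ref{thm:exact} therefore gives $n\rho_{\rm out}+O(k)$ misses, where
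\[
\rho_{\rm out}=3-\Bigl(1-\frac1B\Bigr)\Bigl(1-\frac1C\Bigr)^2-\sum_\omega w(\omega)f(m+1)\pi(\omega).
\]
Since $1-f(m+1)\le\lambda(\omega)$, we have $\rho\le\rho_{\rm out}\le\rho+1/B+2/C+2\bar\lambda$. So $\rho_{\rm out}=\Theta(1/B+\bar r)$ as well.

\subsection{Correspondence between the processes and the permute phase}

We now turn to the algorithm. Let $b$ be the address of {\tt DATA}. Classes of probability $0$ own no locations of {\tt DATA} and are omitted below.

\begin{proposition}\label{prop:rounds}
Apart from $O(k)$ accesses, the in-place permute consists of $n$ rounds whose classes are independent with distribution $p$. Pointer $j$ starts at $b$ plus the number of rounds of class less than $j$.
\end{proposition}
\begin{proof}
Each leader completes a class, and the search for leaders passes down the classes once. This accounts for $O(k)$ accesses. Given the class sizes, the input is a uniformly random arrangement of the classes. Each key to be classified comes from a location not inspected before, and that location is determined by the sizes and the classes seen so far. So the rounds also form a uniformly random arrangement. Averaging over the sizes gives the claim.
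\end{proof}

Neighbouring classes may share a memory block. In the \emph{separated} sequence of rounds, we regard such a block as a different block for each class, with the mapping to the cache unchanged. At most $kB$ accesses go to shared blocks, and the two sequences agree once these are deleted. By Proposition~\ref{prop:delete}, separation changes the number of misses by at most $2kB$.

Fix a gap $\omega$ with $m\le n-2$, and put $i=x_0$ and $N=n-m-2$. For $0<u<1$ let
\[
F_j=p_1+\dots+p_j,\qquad z_j=F_{j-1}+up_j,\qquad z_0=0 .
\]
We generate the $N$ rounds outside the gap from $N$ independent uniform \emph{points} of $[0,1)$. A point in $[F_{j-1},F_j)$ gives a round of class $j$. The round comes before the gap if the point is less than $z_j$, and after it otherwise. This choice is independent of the class. If $u$ is uniform, the number of rounds before the gap is uniform on $\{0,\dots,N\}$. Integrating over $u$ therefore averages over the $n-m-1$ positions of the gap.

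Let $Y_j$ be the number of points less than $z_j$, and put
\begin{equation}\label{eq:loc}
L_j=b+Y_j+|\{r:0\le r\le m+1,\ x_r<j\}| .
\end{equation}
The anchor is at $L_i$, and the interior accesses of pointer $j$ are at $L_j,\dots,L_j+\mu_j-1$. Let $S(\omega,u)$ be the probability of (C1) and (C2). The expected number of misses of the separated sequence is
\begin{equation}\label{eq:real}
2n-\sum_\omega w(\omega)(n-m-1)_+\int_0^1S(\omega,u)\,du .
\end{equation}

\subsubsection{Upper bound}

\begin{theorem}\label{thm:main}
For every $n$, every distribution and every placement of the arrays,
\[
|X(n)-n\rho|=O\bigl(B\min\{k,C\}\min\{BC,\sqrt n\}\bigr).
\]
\end{theorem}
\begin{proof}
Write $W=\min\{M,\sqrt n\}$ and $\mathcal E=B\min\{k,C\}W$. If $n<8$, or if $k>C$ and $n\le M^2$, then $n+k=O(\mathcal E)$ and there is nothing to prove. In the remaining cases $kB\le\mathcal E$. By Propositions~\ref{prop:delete} and~\ref{prop:rounds}, Theorem~\ref{thm:exact} and~\eqref{eq:real}, it suffices to show that
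\begin{equation}\label{eq:goal}
n\sum_{\omega:\,m\le n/4}w(\omega)\int_0^1|S(\omega,u)-\pi(\omega)|\,du=O(\mathcal E).
\end{equation}
Longer gaps contribute only $O(k)$, by~\eqref{eq:kac}. Note that now $N\ge n/2$. Put
\[
\kappa=\frac n{M^2},\qquad g=\frac1{\kappa C},\qquad\beta=\int_0^1\psi(\kappa x)\,dx\le\frac{3MW}{n}.
\]

Let $\F_l$ be the $\sigma$-field generated by $Y_i$ and $Y_1,\dots,Y_l$. The home and the event (C1) are determined by $\F_0$. Let $H_j$ be the event that an interior access of pointer $j$ is mapped to the home. It says that $Y_j\bmod M$ lies in a set determined by $\F_0$, of density
\[
q_j=1-f(\mu_j)\le\mu_j/C .
\]
Let $\tau$ be the least $j$ for which $H_j$ occurs, or $\infty$ if there is none. Then
\[
|S-\pi|\le|\Pr[\text{(C1)}]-\pi_0|+\Delta(\omega,u),\qquad
\Delta=\E\Bigl|\Pr[\tau=\infty\mid\F_0]-\prod_j(1-q_j)\Bigr| .
\]

\paragraph{The anchor.}
The values of $Y_i$ that violate (C1) form a disjoint union of at most one residue class modulo $B$ and at most $k+B$ residue classes modulo $M$. Put $\bar z=\min\{z_i,1-z_i\}$. Proposition~\ref{prop:mix} gives
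\[
|\Pr[\text{(C1)}]-\pi_0|\le\frac2B\,\psi\Bigl(\frac{n\bar z}{2B^2}\Bigr)+\frac{2(k+B)}M\,\psi\Bigl(\frac{\kappa\bar z}2\Bigr).
\]
The gaps with $x_0=i$ have total weight $2p_i$, and $z_i$ runs through $(F_{i-1},F_i)$ as $u$ varies. These terms therefore contribute $O(B+(k+B)W)=O(\mathcal E)$ to~\eqref{eq:goal}. It remains to deal with $\Delta$.

\paragraph{Conditional distribution of a pointer.}
Let $\Theta\ge1$ be the least number such that every interval $[v,v')\subseteq[0,1)$ with $v'\in\{z_i,1\}$ contains at least $n(v'-v)/\Theta-1$ points. Suppose that $\Theta>y\ge4$. Then for some integer $t\ge0$, an interval of length $(t+1)y/n$ ending at $z_i$ or at $1$ lies in $[0,1]$ and contains at most $t$ points. Its expected number of points is at least $(t+1)y/2$. By the Chernoff bound,
\[
\Pr[\Theta>y]\le2\sum_{t\ge0}e^{-(t+1)y/16}.
\]
So each moment of $\Theta$ is bounded by an absolute constant.

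Let $l<j$ and $j\ne i$. Take $[v,v')=[z_l,z_i)$ if $j<i$, and $[v,v')=[\max\{z_l,z_i\},1)$ if $j>i$. Given $\F_l$, we know the number of points to the left of this interval and the number $R$ inside it, and the latter points are independent and uniform. Thus $Y_j$ is a known number plus a $\Bin(R,(z_j-v)/(v'-v))$ variable. Also $R+1\ge n(v'-v)/\Theta$. For any set $I$ of residues determined by $\F_l$, Proposition~\ref{prop:mix} gives the pointwise bound
\begin{equation}\label{eq:cond}
\Bigl|\Pr[Y_j\bmod M\in I\mid\F_l]-\frac{|I|}M\Bigr|\le\frac{2|I|}M\,\Theta^2\psi_{lj},
\end{equation}
where
\[
\psi_{lj}=\psi(\kappa(z_j-z_l))+\psi(\kappa|z_j-z_i|)+\psi(\kappa(1-z_j)).
\]

\paragraph{Upper bound on the probability of no conflict.}
Let $j_1<\dots<j_s$ be classes other than $i$ whose values $z_j$ are at least $g$ apart. Let $A_r$ be the event that $Y_{j_r}\bmod M$ lies in a set of $B$ residues determined by $\F_0$. We claim that
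\begin{equation}\label{eq:survive}
\Pr[\text{no $A_r$ occurs}]=O\bigl((1+s/C)^{-4}\bigr).
\end{equation}

After discarding at most four classes, we may assume that each $z_{j_r}$ is at distance at least $g$ from $0$, $z_i$ and $1$. Put $j_0=0$, $\G_r=\F_{j_r}$ and
\[
\Phi_r=\sum_{r'>r}\bigl(\Pr[A_{r'}\mid\G_r]-1/C\bigr).
\]
Since $\sum_{h\ge1}\psi(h\kappa g)\le3C$, inequality~\eqref{eq:cond} gives $|\Phi_r|\le24\Theta^2$. The sequence $\Phi_r+\sum_{r'\le r}(\one_{A_{r'}}-1/C)$ is a martingale. Let $\eta$ be the first $r$ for which $A_r$ occurs, or $s$ if there is none, and put $\xi_r=\min\{r,\eta\}/C$. At most one event occurs up to time $\eta$, so optional stopping gives
\[
\E[\xi_s-\xi_r\mid\G_r]\le1+48\,\E[\Theta^2\mid\G_r]\le49\,\E[\Theta^2\mid\G_r].
\]
We now use Garsia's argument. Summation by parts gives
\[
\xi_s^4\le4\sum_r(\xi_r-\xi_{r-1})\xi_r^3=4\sum_r(\xi_r^3-\xi_{r-1}^3)(\xi_s-\xi_{r-1}).
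\]
As $\xi_r$ is determined by $\G_{r-1}$, it follows that $\E\xi_s^4\le196\,\E[\Theta^2\xi_s^3]$. By H\"older's inequality, $\E\xi_s^4=O(1)$. If no event occurs then $\xi_s=s/C$, so Markov's inequality proves~\eqref{eq:survive}.

To apply this, say that class $j$ lies in \emph{cell} $\lfloor F_j/g\rfloor$. Let $d(\omega)$ be the number of cells that contain an interior class of $\omega$. In every third such cell, \emph{mark} one interior class. This marks $\lceil d/3\rceil$ classes. The classes strictly between two marked ones have total probability at least $g$, so the marked $z_j$ are at least $g$ apart for every $u$. For a marked class, $H_j$ contains an event of the type $A_r$, and $q_j\ge1/C$. Hence
\begin{equation}\label{eq:long}
\Delta(\omega,u)\le\Pr[\tau=\infty]+\prod_j(1-q_j)=O\bigl((1+d(\omega)/C)^{-2}\bigr).
\end{equation}

\paragraph{Replacing the pointers one at a time.}
We need a better bound for short gaps. Suppose first that $u\ge1/2$. With $\Pi_j=\prod_{j'>j}(1-q_{j'})$, we have the telescoping identity
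\[
\one[\tau=\infty]-\prod_j(1-q_j)=\sum_j\Pi_j\,\one[\tau\ge j]\,(q_j-\one_{H_j}).
\]
For any $l<j$ we can write $\one[\tau\ge j]=\one[\tau>l]-\sum_{l<l'<j}\one[\tau=l']$. Condition the first term on $\F_l$ and the others on $\F_{l'}$, and apply~\eqref{eq:cond}. The $j$th summand then contributes at most $2q_j\Pi_j\Gamma_j(l)$ to $\Delta$, where
\[
\Gamma_j(l)=\E\Bigl[\Theta^2\bigl(\one[\tau>l]\,\psi_{lj}+\one[l<\tau<j]\,\psi_{\tau j}\bigr)\Bigr].
\]
Since $q_j\le\mu_j/C$,
\begin{equation}\label{eq:slots}
\Delta(\omega,u)\le\frac2C\sum_{r=1}^m\Pi_{x_r}\min_{l<x_r}\Gamma_{x_r}(l).
\end{equation}

Fix $m$, $r$, and the gap $\omega'$ of length $m-1$ obtained by deleting $x_r$. Let $j=x_r$ range over the admissible classes on one side of $i$. Note that $w(\omega)=p_jw(\omega')$. By~\eqref{eq:loc}, the home is the same for all these $j$, and $L_l$ and $\mu_l$ do not depend on $x_r$ when $l<j$. Define events $H'_l$ using this home and the values $L_l,\mu_l$ computed from $\omega'$, with the same $N$ points. Then $H'_l=H_l$ for $l<j$. So in every $\Gamma_j(l)$ we may replace $\tau$ by the first index $\tau'$ for which $H'_l$ occurs, and $\tau'$ does not depend on $j$.

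Since $u\ge1/2$, we have $z_j-z_l\ge(F_j-F_l)/2$ for $j>l$. Comparison with an integral gives, for every $l$,
\[
\sum_{j>l,\ j\ne i}p_j\psi_{lj}\le\Psi(u):=2\beta+\sum_{j\ne i}p_j\bigl(\psi(\kappa|z_j-z_i|)+\psi(\kappa(1-z_j))\bigr).
\]
Moreover, $z_j-z_i\ge z_j-F_i$ for $j>i$, and $z_i-z_j\ge F_{i-1}-z_j$ for $j<i$. Substituting $z_j$ for $u$ in each term gives $\int_0^1\Psi(u)\,du\le5\beta$.

Let $\omega'$ have $s$ marked classes. Let $l^*$ be the $\lceil s/2\rceil$th of them, or $0$ if $s=0$. We choose $l$ in~\eqref{eq:slots} as follows.
\begin{itemize}
\item For $j\le l^*$ take $l=0$. Here $\Pi_j\le(1-1/C)^{\lfloor s/2\rfloor}$, and $\sum_jp_j\Gamma_j(0)\le2\Psi(u)\,\E\Theta^2$.
\item For $j>l^*$ take $l=l^*$. Here $\sum_jp_j\Gamma_j(l^*)\le2\Psi(u)\,\E[\Theta^2\one[\tau'>l^*]]$. The last expectation is $O((1+s/C)^{-2})$, by the Cauchy--Schwarz inequality and~\eqref{eq:survive}.
\end{itemize}
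Adding the two sides of $i$, we obtain
\[
\sum_jp_j\Pi_j\min_{l<j}\Gamma_j(l)=O\bigl(\Psi(u)(1+d(\omega')/C)^{-2}\bigr).
\]

For $u<1/2$, reflect $[0,1]$ and process the classes from right to left, with the same marked classes. This replaces $u$ by $1-u$ and $Y_j$ by $N-Y_j$. The entry $x_r=j$ now adds exactly $1$ to each $L_l$ with $l>j$, whatever $j$ is, so the same argument applies. Summing over $r$ and $\omega'$, we find for every $m_0\le n/4$ that
\begin{equation}\label{eq:short}
n\sum_{\omega:\,m\le m_0}w(\omega)\int_0^1\Delta\,du
=O\Bigl(BW\sum_{\omega:\,m<m_0}\frac{w(\omega)(m+1)}{(1+d(\omega)/C)^2}\Bigr).
\end{equation}
By~\eqref{eq:kac} this is $O(kBW)$. Taking $m_0=n/4$ proves the theorem for $k\le C$.

\paragraph{More classes than cache blocks.}
Now let $k>C$ and $n>M^2$, so that $\mathcal E=M^2=ngC$. Put $\Lambda(t)=\sum_j\min\{1,tp_j\}$. Draw $m$ classes independently from $p$, let $d$ be the number of cells they occupy, and let $t=\min\{m,1/g\}$.

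In any cell, the classes other than the first have total probability less than $g$. A cell of probability $p'$ therefore contributes at most $2\min\{1,tp'\}$ to $\Lambda(t)$. It is occupied with probability at least $(1-1/e)\min\{1,tp'\}$. Thus $\E d=\Omega(\Lambda(t))$.

Occupancy indicators are negatively associated, so they obey the Chernoff bound $\Pr[d\le\E d/2]\le e^{-\E d/8}$~\cite{DR}. It follows that $\E(1+d/C)^{-4}=O((1+\Lambda(t)/C)^{-4})$. The $m$ classes avoid a stream of probability $P$ with probability at most $e^{-Pm}$. By the Cauchy--Schwarz inequality, the gaps of length $m$ of that stream satisfy
\begin{equation}\label{eq:stream}
\sum_\omega\frac{w(\omega)}{(1+d(\omega)/C)^2}=O\Bigl(\frac{P^2e^{-Pm/2}}{(1+\Lambda(t)/C)^2}\Bigr).
\end{equation}

Consider either the pointers or the count blocks, with probabilities $Q_1\ge Q_2\ge\cdots$. In both cases
\[
\Lambda(t)\ge\sum_\ell\min\{1,tQ_\ell\}\ge\ell\min\{1,tQ_\ell\}\quad\text{for every }\ell .
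\]
Take $m_0=1/g\le n/4$ in~\eqref{eq:short}. Terms with $m=0$ add $O(1)$ to the sum on its right. By~\eqref{eq:stream}, the other terms of the $\ell$th stream add at most a constant times
\[
(1+\ell/C)^{-3/2}\sum_{m\ge1}\frac{mQ_\ell^2\,e^{-Q_\ell m/2}}{\min\{1,mQ_\ell\}^{3/2}}=O\bigl((1+\ell/C)^{-3/2}\bigr).
\]
The last step compares the sum with $\int_0^\infty x^{-1/2}e^{-x/4}\,dx$. Summing over $\ell$ gives $O(C)$, so~\eqref{eq:short} is $O(BWC)=O(\mathcal E)$.

For $m>1/g$ we use~\eqref{eq:long} and~\eqref{eq:stream}. With $\Lambda=\Lambda(1/g)$, these gaps contribute at most a constant times
\[
\frac{n\sum_\ell Q_\ell\,e^{-Q_\ell/(2g)}}{(1+\Lambda/C)^2}\le\frac{ng\Lambda}{(1+\Lambda/C)^2}\le ngC=\mathcal E .
\]
This proves~\eqref{eq:goal}.
\end{proof}

Theorems~\ref{thm:rank} and~\ref{thm:main} have the following immediate consequences.

\begin{corollary}\label{cor:use}
For uniform keys, $X(n)=(1+O(M^2/n))\,n\rho$. For every distribution, $X(n)=O(n/B)$ whenever $k=O(\min\{M,\sqrt n\}/B^2)$.
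\end{corollary}

\subsubsection{Lower bound}

If the mean class size is a multiple of $M$, the pointers crowd into a range of about $\sqrt n$ cache locations. We now show that this accounts for the whole error term.

\begin{theorem}\label{thm:lower}
There are constants $c,n_0>0$ with the following property. Let the keys be uniform on classes $1,\dots,h$, where $h\le k$ is even. If $n\ge n_0$ is a multiple of $hM$ and $hB\le\sqrt n$, then
\[
X(n)\ge n/B+c\,hB\sqrt n .
\]
\end{theorem}
\begin{proof}
We use two standard local estimates. A binomial variable with variance $V$ takes any one value with probability $O(V^{-1/2})$. If $V$ is large, it takes each integer value within $O(\sqrt V)$ of its mean with probability $\Omega(V^{-1/2})$.

By Proposition~\ref{prop:delete}, the accesses for leaders can only add misses, and separation costs at most $2hB$. First accesses to the blocks of {\tt DATA} give at least $n/B$ misses. We count further misses at the ends of pointer gaps with $h/2\le m\le h$. Note that $m+2\le\sqrt n$ and $z_j=(j-1+u)/h$.

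Fix $i$ and $u$ with $z_i\in[1/8,1/4]$, and let $J=\{j:z_j\in[1/2,3/4]\}$. This set contains $i+h/2$ and has at least $\lfloor h/4\rfloor$ elements, so $|J|\ge h/8$. Fix a gap of pointer $i$, and let $J'$ consist of its interior classes in $J$. With probability $\Omega(1)$, we have $|Y_i-Nz_i|\le\sqrt n$ and the anchor is not last in its memory block. Condition on such a value of $Y_i$.

For $j\in J'$, let $A_j$ be the event that $L_j$ lies in the anchor's memory block shifted by $(j-i)n/h$ locations. This shift is a nonzero multiple of $M$, so $A_j$ causes a miss. The binomial variable $Y_j-Y_i$ has variance $\Theta(n)$ and mean $(j-i)n/h+O(\sqrt n)$. Hence $\Pr[A_j]=\Omega(B/\sqrt n)$.

Now condition also on a value of $Y_j$ for which $A_j$ holds. Then $N-Y_j\ge n/8$. For $j'>j$ in $J'$, the binomial variable $Y_{j'}-Y_j$ has variance $\Omega(n(j'-j)/h)$. Therefore
\[
\sum_{j'>j}\Pr[A_{j'}\mid A_j]=O\Bigl(\sum_{t=1}^hB\sqrt{\frac h{nt}}\Bigr)=O\Bigl(\frac{hB}{\sqrt n}\Bigr)=O(1).
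\]
The number $Z$ of events $A_j$ that occur thus has $\E Z^2=O(\E Z)$. So
\[
\Pr[Z>0]\ge(\E Z)^2/\E Z^2=\Omega(|J'|B/\sqrt n).
\]

For each $j\in J$, the gaps of pointer $i$ under consideration that contain $j$ have total weight
\[
h^{-2}\sum_{m=h/2}^h\bigl((1-1/h)^m-(1-2/h)^m\bigr)=\Omega(1/h).
\]
The admissible $u$, summed over $i$, have measure $h/8$. Each gap has $\Omega(n)$ positions. The expected number of further misses is therefore $\Omega(n\cdot h\cdot h\cdot h^{-1}\cdot B/\sqrt n)=\Omega(hB\sqrt n)$. For large $n_0$ this absorbs the loss of $2hB$.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $C$ exceed a suitable absolute constant. For every $B\ge2$ and $2\le k\le BC$,
\[
\sup_{n,\,p}|X(n)-n\rho|=\Theta(B^2C\min\{k,C\}).
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For keys uniform on $h$ classes, $\bar\lambda\le2h/C$, so~\eqref{eq:lambda} gives $\rho\le1/B+6h/C$. Let $\varepsilon=\min\{1,c/12\}$. Take the largest even $h\le\min\{k,\varepsilon^2C/2\}$, and the largest multiple $n$ of $hM$ with $n\le\varepsilon^2M^2$. Then $n\ge\varepsilon^2M^2/2$ and $hB\le\sqrt n$. By Theorem~\ref{thm:lower},
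\[
X(n)-n\rho\ge hB\sqrt n\,(c-6\sqrt n/M)=\Omega(hBM).
\]
\end{proof}

\begin{remark}
Both thresholds in Corollary~\ref{cor:use} are sharp. Take uniform keys with $h=k$ in Theorem~\ref{thm:lower}. Then $X(n)=O(n/B)$ forces $k=O(\sqrt n/B^2)$, and for $k\ge C/B$ we get $X(n)/(n\rho)=\Omega(M/\sqrt n)$. In particular, if $k=C/B$ is an even integer and $n=C^2$ is large, then $X(n)=\Omega(n)$ although $\rho\le7/B$.
\end{remark}

\subsubsection{Typical input lengths}

On average over $n$, the upper bound of Theorem~\ref{thm:rank} holds for the algorithm even far below $M^2$.

\begin{theorem}\label{thm:average}
For every distribution and every $n_1\ge1$,
\[
\frac1{n_1}\sum_{n=1}^{n_1}X(n)=O\bigl(n_1(1/B+\bar r)+k+B\bigr).
\]
\end{theorem}
\begin{proof}
We work with the rounds without separating them. Leaders, first accesses and block boundaries account for $O(n/B+k)$ misses. Every other miss ends a gap in which a different memory block is mapped to the home. Among the first $M$ locations of {\tt DATA}, at most $k+B$ share a cache block with a count block. Conflicts between these locations and count blocks affect at most $2(k+B)$ gaps, and we set them aside.

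Fix $\omega$ and $u$. We show that the probability of a remaining conflict, summed over $n\le n_1$, is $O(n_1\lambda(\omega))$. We may assume $\lambda<1/4$, so that $m+2$ and $B$ are less than $M/4$.

Two locations in different memory blocks and the same cache block differ by a nonzero multiple of $M$, up to an error less than $B$. By~\eqref{eq:loc}, each remaining conflict therefore requires one of the variables $|Y_j-Y_i|$, $Y_j$, $Y_i$ to be at least $M/2$ and to lie in a fixed set of residues modulo $M$. These sets have total size $O(m+\nu B)=O(M\lambda)$. Each variable has distribution $\Bin(N,\theta)$ for some $\theta>0$ that does not depend on $n$.

Let $Z\sim\Bin(n_1,\theta)$. Considering the trial at which success number $y+1$ occurs gives
\[
\sum_{N<n_1}\Pr[\Bin(N,\theta)=y]=\Pr[Z>y]/\theta .
\]
A residue class has at most $3Z/M$ members in $[M/2,Z)$. So each residue contributes at most $3\E Z/(\theta M)=3n_1/M$, which proves the claim. Now sum over the gaps, each of which has at most $n_1$ positions, and use~\eqref{eq:lambdabar}.
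\end{proof}

\subsubsection{Out-of-place permutation and multiple sequences}

\begin{theorem}
Suppose the address of {\tt DATA} is uniform modulo $M$ and independent of the keys, while {\tt DEST} and {\tt COUNT} are fixed. Then the out-of-place permute incurs
\[
n\rho_{\rm out}+O\bigl(B\min\{k,C\}\min\{BC,\sqrt n\}\bigr)
\]
misses in expectation.
\end{theorem}
\begin{proof}
The source accesses multiply both $S(\omega,u)$ and $\pi(\omega)$ by $f(m+1)\le1$, so~\eqref{eq:goal} covers the pointers and counters. Given the keys, the source access following a round is a hit with probability $(1-1/B)(1-(2-\chi)/C)$. Here $\chi$ is $1$ if the counter and the destination of that round share a cache block, and $0$ otherwise. Each class fills consecutive locations of {\tt DEST}, so the values $\chi$ sum to $n/C+O(kB)$. The source therefore has $n(1-1/B)(1-1/C)^2+O(kB)$ expected hits.
\end{proof}

\begin{remark}
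Some condition on the address of {\tt DATA} is necessary. If $p_1=1$ and {\tt DATA} and {\tt DEST} start at the same position modulo $M$, then all $2n$ accesses to them miss.
\end{remark}

\begin{remark}
Without the counters, the rounds describe accesses to $k$ sequences stored one after another. For uniform $p$ this is the input of the random $k$-way merge of~\cite{SCD}. The count gaps and the second clause of (C1) disappear, and the proofs of Theorems~\ref{thm:exact} and~\ref{thm:main} apply with the rate $1-(1-1/B)\sum_ip_i^2G(\{i\})$.
\end{remark}

\subsubsection{Set-associative caches}

Suppose now that each of the $C$ cache blocks is replaced by a \emph{set} holding $a$ blocks, with least-recently-used replacement. Let $\pi^{(a)}(\omega)$ be the hit probability of a gap in Process ``in-place'', and let $\rho^{(a)}=2-\sum_\omega w(\omega)\pi^{(a)}(\omega)$.

\begin{theorem}\label{thm:assoc}
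Theorem~\ref{thm:main} holds for this cache, with $\rho^{(a)}$ in place of $\rho$ and with a constant depending only on $a$.
\end{theorem}
\begin{proof}
Deleting an access affects only itself, the next access to its block, and the next accesses to the $a$ most recently used blocks of its set. So the reduction to~\eqref{eq:goal} stands.

Let $Z_j$ be the number of memory blocks of the home set among the interior accesses of pointer $j$. Thus $H_j=\{Z_j>0\}$. Let $Z_0\in\{0,1\}$ count the conflicting block excluded by (C1). A gap ends in a hit exactly when $Z_0+\sum_jZ_j<a$ and, for a pointer gap, the anchor is not last in its block.

Let $\Pi_j(t)$ be the probability in the process that $t+\sum_{j'>j}Z_{j'}<a$. Define
\[
T_l=\min\{a,Z_1+\dots+Z_l\},\qquad\chi_j(t)=\Pi_j(Z_0+t+Z_j)-\Pi_{j-1}(Z_0+t).
\]
The telescoping identity becomes
\[
\one\Bigl[Z_0+\sum_jZ_j<a\Bigr]-\Pi_0(Z_0)=\sum_j\chi_j(T_{j-1}).
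\]
The term $\Pi_0(Z_0)$ depends only on the anchor. It is handled as (C1) was, using the same two sets of residues.

Applying~\eqref{eq:cond} to the events $\{Z_j=v\}$, $v\ge1$, gives
\[
|\E[\chi_j(t)\mid\F_l]|\le2q_j\Pi_j(0)\Theta^2\psi_{lj}.
\]
Write $\chi_j(T_{j-1})$ as $\chi_j(T_l)$ plus the increments $\chi_j(T_{l'})-\chi_j(T_{l'-1})$ for $l<l'<j$. An increment vanishes unless $T$ jumps at $l'$, and $T$ has at most $a$ jumps. All terms vanish if $T_l=a$. So~\eqref{eq:slots} holds with $\Pi_j(0)$ in place of $\Pi_j$, and with
\[
\Gamma_j(l)=\E\Bigl[\Theta^2\,\one[T_l<a]\Bigl(\psi_{lj}+2\sum_{l<l'<j,\ T_{l'}>T_{l'-1}}\psi_{l'j}\Bigr)\Bigr].
\]
As before, the jumps preceding $j$ depend only on $\omega'$ and on the side of $i$.

Finally, split any $s$ marked classes into $a$ nearly equal groups. If fewer than $a$ of their events $H_j$ occur, then some group has none. By~\eqref{eq:survive}, this has probability $O_a((1+s/C)^{-4})$, and the same bound holds in the process. This gives~\eqref{eq:long} and the bounds needed on both sides of $l^*$. The remaining summations are unchanged.
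\end{proof}

\section{MSB radix sort}

In the first pass of MSB radix sort on uniform floats, as set up in~\cite{RR07}, the classes form groups of size $K$. The classes of group $t=1,2,\dots$ each have probability proportional to $2^{-t}$. Their ranks lie in $((t-1)K,tK]$, so $\bar r=\Theta(\min\{1,K/C\})$, however many groups there are.

By Theorems~\ref{thm:rank} and~\ref{thm:main}, in a direct-mapped cache
\[
X(n)=\Theta\bigl(n/B+n\min\{1,K/C\}\bigr)
\]
once $n$ exceeds a constant multiple of $B^3C\min\{k,C\}$. So the upper bound obtained in~\cite{RR07} for the process has the correct order, and at these lengths it holds for the algorithm. The pass incurs $O(n/B)$ misses if and only if $K=O(C/B)$.

\section{Conclusions}

We have determined the expected number of misses of the in-place permute phase for every key distribution, with no assumption on start positions. The additive error is $O(B^2C\min\{k,C\})$, which is optimal for direct-mapped caches. Up to a constant factor, the miss rate depends on the distribution only through the mean truncated rank $\bar r$.

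For short inputs the number of misses depends on the arithmetic of $n$. In that range we have given bounds for the worst and for typical lengths, but not a formula for each length. We have also not determined the optimal error term for associativity greater than one.

\end{document}
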